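# Survival and residence times in disordered chains at arbitrary bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the disorder-averaged mean first-passage time out of an interval for a random walk with random hopping rates and additive bias. One contour integral bounds this time from both sides, with a relative error inversely proportional to the distance from the initial site to the nearer boundary. The bound holds for every bias and every distribution of the rates. It yields the crossover from diffusion to drift for weak and strong disorder. We also give the expansion to all orders in the bias, the exact strong-disorder amplitude, and the mean and small-bias distribution of the residence time.

## I. INTRODUCTION

Hopping transport in amorphous materials is commonly modeled by a random walk whose rates are frozen random variables [1]. In a finite sample, one asks how long the walker stays in a given region. If the ends of the region absorb, the answer is the first-passage time (FPT) [2]. If the walker may leave and return, it is the residence time (RT) [3]. We denote their means by MFPT and MRT.

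For one realization of a chain, these means are known exactly [4], as is the generating function of the FPT [5]. The remaining difficulty is the average over disorder, and it depends on how the bias is introduced. A *multiplicative* bias fixes the ratio of the forward and backward rates. The mean times are then linear in the inverse rates and are averaged at once [4]. The same ratio is fixed in biased trap models, whose passage times and scaling limits are well studied [6,7]. An *additive* bias fixes the difference of the rates. With two absorbing ends, the MFPT is then a quotient of correlated random sums.

The additive model was first treated in an effective medium approximation [8,9]. Pury and Cáceres [10] later derived exact cumulant equations for it. For weak disorder they obtained the averaged MFPT and MRT to first order in the bias, at fixed system size. For strong disorder they found the laws of divergence of the MFPT. They left the equation for its power-law amplitude unsolved and the MRT undefined. Their later algebraic treatment [4] also stops at first order and weak disorder. We know of no result for this model beyond that order.

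In this work we determine the averaged MFPT without expanding in the bias. We replace the random sums by exponential functionals of a compound Poisson process, and we prove that the replacement costs about one lattice site. The moments of such functionals have a developed theory [11–13], and our moment formula is the analogue, for a fixed number of jumps, of its product formulas. Ratios of independent exponential functionals have been studied for Brownian potentials [14] and for Lévy processes [15]. Our sum over initial sites resembles the identities of Spitzer [16] and of Chaumont, Hobson, and Yor [17]. What is new here is the formula for the chain, its uniform error bound, and their consequences.

Section II recalls the quenched expressions and Sec. III describes the model. The main result is stated in Sec. IV. Weak and strong disorder are treated in Secs. V and VI, residence times in Sec. VII, and Sec. VIII concludes. Appendix A evaluates the average, Appendix B proves the comparison bounds, and Appendix C treats the uniform initial condition.

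## II. FIRST-PASSAGE AND RESIDENCE TIMES

The walker jumps from site $i$ to $i\pm1$ with rates $w_i^\pm>0$. The region of interest is $D=\{1,\dots,N-1\}$. The interval $[-L,L]$ of Ref. [10] corresponds to $N=2L+2$, with all labels shifted by $L+1$. We write $n$ for the initial site and $m=N-n$.

The MFPT solves

$$
w_n^+(T_{n+1}-T_n)+w_n^-(T_{n-1}-T_n)=-1,\qquad T_0=T_N=0. \tag{2.1}
$$

We define

$$
\gamma_i=\frac{w_i^-}{w_i^+},\qquad P_0=1,\qquad P_k=\gamma_1\cdots\gamma_k,\qquad Z_n=\sum_{k=0}^{n-1}P_k . \tag{2.2}
$$

The $P_k$ play the role of bond resistances. The ratio $Z_n/Z_N$ solves the homogeneous version of Eq. (2.1) and is the probability of leaving through the right end.

In the residence problem the chain is infinite and the bias points to the right. The MRT is [4]

$$
\tau_n=\sum_{i\in D}\frac1{w_i^+}\sum_{k\ge\max(n,i)}\gamma_{i+1}\cdots\gamma_k , \tag{2.3}
$$

where an empty product equals one.

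## III. RANDOM MODEL WITH ADDITIVE BIAS

We take

$$
w_i^+=w_i,\qquad w_i^-=w_i-v, \tag{3.1}
$$

where $v>0$ and the $w_i>v$ are independent and identically distributed. In the notation of Ref. [10], $w_i=a+\xi_i$ and $v=a\epsilon$. We put $y_i=v/w_i=1-\gamma_i\in(0,1)$. In particular, $P_k$ decreases with $k$.

Applied to the function $n$, the operator in Eq. (2.1) gives the constant $v$. Therefore

$$
vT_n=N\frac{Z_n}{Z_N}-n=m-Nq_n,\qquad q_n=1-\frac{Z_n}{Z_N}. \tag{3.2}
$$

Angular brackets denote the average over disorder. We use

$$
\beta_k=\langle w^{-k}\rangle,\qquad \lambda(z)=\langle\gamma^z\rangle,
$$

so that $\lambda(1)=1-v\beta_1$.

The bounds of Sec. IV need no further assumption. For the limits $v\to0$ we consider the three classes of Ref. [10]:

- **(a)** All $\beta_k$ remain bounded (weak disorder).
- **(b)** $w$ is uniform on $(v,\Omega)$, so that $\beta_1\simeq|\ln v|/\Omega$.
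- **(c)** $w$ has density $Cw^{-\alpha}$ on $(v,\Omega)$, with $0<\alpha<1$, so that $\beta_1\simeq Cv^{-\alpha}/\alpha$.

In each class the law of $w$ is assumed to converge to a law on $(0,\infty)$. Hence $v\beta_1=\langle y\rangle\to0$.

Let $\mu_v$ be the law of $y$ reweighted by the factor $y/\langle y\rangle$. For $\operatorname{Re}z>0$,

$$
\Psi_v(z)\equiv\frac{1-\lambda(z)}{v\beta_1}=\int\mu_v(dy)\,\frac{1-(1-y)^z}{y}. \tag{3.3}
$$

The integrand is continuous on $[0,1]$. In classes (a) and (b) the mean of $\mu_v$, which is $v\beta_2/\beta_1$, tends to zero, so $\mu_v$ converges to $\mu=\delta_0$. In class (c) it converges to $\mu(dy)=\alpha y^{\alpha-1}dy$. After an integration by parts in the last case, we find $\Psi_v\to\Psi$ with

$$
\Psi(z)=
\begin{cases}
z, & \text{classes (a) and (b)},\\[4pt]
\dfrac{\alpha}{1-\alpha}\left[\dfrac{\Gamma(\alpha)\Gamma(z+1)}{\Gamma(z+\alpha)}-1\right], & \text{class (c)}.
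\end{cases} \tag{3.4}
$$

## IV. AVERAGE OVER DISORDER

We shall integrate along the line $z=\tfrac12+\mathrm i\omega$ with the normalized weight

$$
\int dK\,f(z)\equiv\int_{-\infty}^{\infty}\frac{\pi\,d\omega}{2\cosh^2\pi\omega}\,f(\tfrac12+\mathrm i\omega).
$$

The Fourier transform of $\cosh^{-2}$ gives

$$
\int dK\,e^{-zS}=\frac{S}{e^S-1},\qquad \int dK\,z=\frac12 . \tag{4.1}
$$

For a sequence $\theta=(\theta_1,\theta_2,\dots)$, define polynomials $h_j[\theta]$ by

$$
\sum_{j\ge0}h_j[\theta]s^j=\exp\sum_{r\ge1}\frac{\theta_rs^r}{r}. \tag{4.2}
$$

Equivalently, $h_0=1$ and $jh_j=\sum_{r=1}^j\theta_rh_{j-r}$. The sequence we need is

$$
\theta_r(z)=\left\langle\frac{1-P_r^z}{1-P_r}\right\rangle=\sum_{l\ge0}\left[\lambda(l)^r-\lambda(l+z)^r\right]. \tag{4.3}
$$

It satisfies $\theta_r(z+1)=\theta_r(z)+\lambda(z)^r$. On the line of integration,

$$
|1-P^z|\le|z|\int_P^1u^{-1/2}du\le2|z|(1-P)
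$$

for $0<P<1$. Hence $|\theta_r(z)|\le2|z|$ and $|\Psi_v(z)|\le2|z|$, and all the integrals below converge absolutely.

Now define, with $N=n+m$,

$$
\boxed{\;\mathcal T_{n,m}=\frac1v\left\{m-N\int dK\;z\,\lambda(z)\,h_{n-1}[1-\theta(z)]\,h_{m-1}[\theta(z+1)]\right\}.\;} \tag{4.4}
$$

Here $1-\theta$ is the sequence with entries $1-\theta_r$. The disorder enters only through the one-site function $\lambda$.

Our main result is the following. *For every distribution of the rates, every $v>0$, and all $n,m\ge1$,*

$$
\boxed{\;\mathcal T_{n,m}\;\le\;\langle T_n\rangle\;\le\;\Big(1+\frac3N\Big)\,\mathcal T_{n+1,m}.\;} \tag{4.5}
$$

*Moreover, for $n\ge2$,*

$$
1\le\frac{\langle T_n\rangle}{\mathcal T_{n,m}}\le\frac{n}{n-1}\cdot\frac{m+3}{m}\cdot\frac{N+2}{N-1}. \tag{4.6}
$$

The right side of Eq. (4.6) involves neither the bias nor the disorder. At the center of the interval it is $1+11/N+O(N^{-2})$. The order $1/N$ is optimal, since for the ordered chain the ratio tends to $1+1/N$ as $v\to0$ (Appendix B).

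To derive these bounds, we multiply each resistance by an independent unit exponential variable $e_k$. Denoting the average over the $e_k$ by $\mathbb E$, we set

$$
\tilde q_n=\mathbb E\,\frac{\sum_{k=n}^{N-1}e_kP_k}{\sum_{k=0}^{N-1}e_kP_k},\qquad v\tilde T_n=m-N\tilde q_n . \tag{4.7}
$$

Appendix A shows that $\langle\tilde T_n\rangle=\mathcal T_{n,m}$ exactly. Appendix B shows that, in every realization,

$$
0\le\tilde T_n\le T_n\le\Big(1+\frac3N\Big)\tilde T_n^+ . \tag{4.8}
$$

Here $\tilde T_n^+$ is the quantity (4.7) for the same initial site, with the left sink moved one site outward. Averaging Eq. (4.8) gives Eq. (4.5). The ratio bound (4.6) is also proved in Appendix B.

The formula simplifies when the initial site is uniform in $D$. Let $\overline T$ and $\overline{\mathcal T}$ be the arithmetic means of $\langle T_n\rangle$ and $\mathcal T_{n,N-n}$ over $n\in D$. By Eq. (4.2),

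$$
\sum_{n=1}^{N-1}h_{n-1}[1-\theta(z)]\,h_{N-n-1}[\theta(z+1)]=h_{N-2}\big[(1+\lambda^r)_{r\ge1}\big]=\sum_{j=0}^{N-2}\lambda^j .
$$

Hence

$$
\overline{\mathcal T}=\frac{N}{(N-1)v}\int dK\,z\left[N-\frac{1-\lambda(z)^N}{1-\lambda(z)}\right]. \tag{4.9}
$$

Appendix C shows that, again for every bias and disorder,

$$
1\le\frac{\overline T}{\overline{\mathcal T}}\le\frac{(N+3)(N+1)^2}{N^2(N-1)}. \tag{4.10}
$$

It also proves the scaling law

$$
\overline T\simeq\frac Nv\,\mathcal C(x),\qquad x=Nv\beta_1,\qquad
\mathcal C(x)=\int dK\,z\left[1-\frac{1-e^{-x\Psi(z)}}{x\Psi(z)}\right]. \tag{4.11}
$$

The ratio of the two sides tends to one along *any* sequence with $N\to\infty$ and $v\to0$, whether $x$ vanishes, stays finite, or diverges.

## V. WEAK DISORDER

For class (a), $\Psi(z)=z$, and Eqs. (4.1) and (4.11) give

$$
\mathcal C(x)=\frac12\coth\frac x2-\frac1x . \tag{5.1}
$$

This is the law of an ordered chain with forward rate $1/\beta_1$ and drift $v$. That effective chain is therefore asymptotically exact for $\overline T$ throughout the crossover, including the region $x\gtrsim1$ that a first-order expansion cannot reach.

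For short chains an exact series is more useful than Eq. (4.5). Since $1\le Z_N\le N$, Eq. (3.2) gives

$$
v\langle T_n\rangle=\sum_{l\ge0}\left\langle\Big(Z_n-\frac nNZ_N\Big)\Big(1-\frac{Z_N}{N}\Big)^l\right\rangle . \tag{5.2}
$$

The terms are nonnegative. Keeping $d$ of them leaves a relative error of at most $(1-1/N)^d$, for any disorder.

To evaluate the terms, write $Z_N=1+\gamma_1Z'_{N-1}$, where the prime denotes the shifted chain, and iterate. This recursion for moments is standard [18]. With the triangular matrices

$$
\mathsf M_{lk}=\binom lk\lambda(k),\qquad \mathsf M'_{lk}=\binom lk\lambda(k+1),
$$

we obtain

$$
\langle Z_N^l\rangle=\sum_{k=0}^l(\mathsf M^{N-1})_{lk},\qquad
\langle(Z_N-Z_n)Z_N^l\rangle=\sum_{k=0}^l(\mathsf M'^{\,n})_{lk}\langle Z_m^{k+1}\rangle . \tag{5.3}
$$

Here $\lambda(k)=\sum_j\binom kj(-v)^j\beta_j$.

Both $1-Z_N/N$ and $vT_n/m$ are at most $\sum_{i\in D}y_i$. In class (a), the terms $l\le d$ thus give $\langle T_n\rangle$ with an error $O(v^{d+1})$. For $d=1$,

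$$
\langle T_n\rangle=\frac{\beta_1nm}{2}\left\{1+v\beta_1\left[\frac{N+3-2n}{6}+\frac{2N-n}{3N}\,\mathcal F\right]+O(v^2)\right\}, \tag{5.4}
$$

with $\mathcal F=\beta_2/\beta_1^2-1$. This is the result of Refs. [4,10].

## VI. STRONG DISORDER

We first let $v\to0$ at fixed $N$. From Eq. (3.2),

$$
T_{i+1}+T_{i-1}-2T_i=-\frac{NP_{i-1}}{w_iZ_N}.
$$

Inverting the second difference gives

$$
T_n=\sum_{i\in D}G_{ni}\,\frac{R_i}{w_i-(1-i/N)v},\qquad G_{ni}=\frac{\min(n,i)\,[N-\max(n,i)]}{N}, \tag{6.1}
$$

where $R_i=[i+\gamma_i(N-i)]P_{i-1}/Z_N$.

Let $\Pi_i$ be the product of the $\gamma_j$ with $j\in D$, $j\ne i$. We have $Z_N/P_{i-1}=A+\gamma_iB$, with

$$
i\le A\le i/\Pi_i,\qquad (N-i)\Pi_i\le B\le N-i.
$$

Therefore

$$
\Pi_i\le R_i\le\min(N,1/\Pi_i)\le1+N(1-\Pi_i).
$$

Since $\Pi_i$ is independent of $w_i$ and $\langle1-\Pi_i\rangle\le Nv\beta_1$, it follows that

$$
\langle T_n\rangle=(1+\delta)\,\beta_1\sum_{i\in D}G_{ni}\int\frac{\mu_v(dy)}{1-(1-i/N)y},\qquad -Nv\beta_1\le\delta\le N^2v\beta_1 . \tag{6.2}
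$$

For class (b) the integral tends to one, and $\langle T_n\rangle\simeq\beta_1nm/2$, as found in Ref. [10]. For class (c) we obtain the exact amplitude

$$
\lim_{v\to0}\frac{\langle T_n\rangle}{\beta_1}=\sum_{i\in D}G_{ni}\;{}_2F_1\!\left(1,\alpha;1+\alpha;1-\frac iN\right). \tag{6.3}
$$

With $u=1-i/N$, the hypergeometric function is $\sum_k\alpha u^k/(\alpha+k)$. The equation proposed in Ref. [10] has $[1-\alpha u/(1+\alpha)]^{-1}$ in its place. The two agree only to first order in $u$. Thus the exponent $\alpha$ found there is correct, but that equation does not give the exact amplitude.

We next let the system grow. Class (b) follows Eq. (5.1), with the crossover at $N\propto1/(v|\ln v|)$. Class (c) crosses over at $N\propto v^{\alpha-1}$, and its scaling function is Eq. (4.11) with the second line of Eq. (3.4). Its limits are (Appendix C)

$$
\mathcal C(x)\simeq\frac{\alpha x}{2}\sum_{k\ge0}\frac1{(k+\alpha)(k+2)(k+3)},\qquad x\to0, \tag{6.4}
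$$

$$
\mathcal C(x)=\frac12-\frac1x\int dK\,\frac{z}{\Psi(z)}+O(e^{-x/2}),\qquad x\to\infty . \tag{6.5}
$$

The slope in Eq. (6.4) exceeds the ordered value $1/12$ for every $\alpha>0$. Unlike classes (a) and (b), class (c) is not described by the ordered chain with rate $1/\beta_1$.

## VII. RESIDENCE TIMES

Each term of Eq. (2.3) is a product of independent factors. Using $\beta_1/[1-\lambda(1)]=1/v$, we get

$$
\langle\tau_n\rangle=\frac1v\sum_{i=1}^{N-1}(1-v\beta_1)^{\max(n-i,\,0)}. \tag{7.1}
$$

This elementary identity is exact for every bias and disorder. Its first order is the result of Refs. [4,10]. The averaged MRT is therefore finite under strong disorder too, and it equals $(N-1)/v$ for $n\le1$.

The distribution does distinguish the classes. Let $\Theta$ be the total time spent in $D$, regarded as random over both trajectories and disorder. Fix $N$ and $n\le N-1$. We claim that, in distribution as $v\to0$,

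$$
v\beta_1\Theta\;\longrightarrow\;X\sum_{i\in D}\frac1{w_i},\qquad \langle X^k\rangle=\frac{(k!)^2}{\Psi(1)\cdots\Psi(k)} . \tag{7.2}
$$

Here the $w_i$ have their limiting law and $X$ is independent of them.

To prove this, put $Y=1+\gamma_N+\gamma_N\gamma_{N+1}+\cdots$, which is independent of the rates in $D$. A walker at $N$ never visits $N-1$ with probability $1/Y$. If we erase the time spent outside $D$, we are left with a chain reflected at both ends of $D$ and killed at site $N-1$ with rate $w_{N-1}/Y$. The time spent at that site is therefore $e_0Y/w_{N-1}$, where $e_0$ is a unit exponential variable independent of the reflected motion.

The reflected chain has equilibrium weights proportional to $1/(w_iP_i)$. As $v\to0$, $P_i\to1$ and $Y\to\infty$ in probability. The law of large numbers for the excursions from $N-1$ then gives

$$
\frac{\Theta}{e_0Y\sum_{i\in D}w_i^{-1}}\to1\quad\text{in probability}.
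$$

The dependence of the rates on $v$ causes no difficulty. With probability arbitrarily close to one they stay in a compact subset of $(0,\infty)$, where the excursion times have bounded variance.

All moments of $Y$ are finite, because $\lambda(k)<1$ for $k\ge1$. From $Y=1+\gamma_NY'$ we have

$$
[1-\lambda(k)]\langle Y^k\rangle=\sum_{j<k}\binom kj\lambda(j)\langle Y^j\rangle .
$$

Induction on $k$ gives

$$
\langle(v\beta_1Y)^k\rangle\to\frac{k!}{\Psi(1)\cdots\Psi(k)}.
$$

These are the known moments of the exponential functional of a subordinator [11]. They are at most $k!$, so they determine the limit law of $v\beta_1Y$. Multiplying that limit by $e_0$ gives $X$ and proves Eq. (7.2).

In classes (a) and (b), $X$ is exponential. In class (c) it is not, since $\langle X^2\rangle=4(1+\alpha)/(2+\alpha)$. In that class the typical RT grows as $v^{\alpha-1}$, whereas its average grows as $v^{-1}$.

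## VIII. CONCLUSIONS

We have obtained the averaged MFPT of the additively biased chain as one contour integral, with error bounds independent of the bias and of the disorder. The formula covers the whole passage from diffusion to drift. Weak and logarithmic disorder share the scaling function of an ordered chain, while power-law disorder produces a one-parameter family of other functions. At fixed size, the first-order result of Refs. [4,10] has been extended to all orders and the strong-disorder amplitude has been corrected. The averaged MRT and the small-bias law of the RT have also been found.

Two limitations remain. At finite $N$ the contour integral bounds the average without being equal to it, and the ratio bound (4.6) is loose within a few sites of a sink. We have also not determined the averaged distribution of the FPT.

## APPENDIX A: AVERAGE WITH RANDOMIZED RESISTANCES

Suppose first that $\gamma$ takes finitely many positive values, all below one or all above one. Let $Y_j=\sum_{k=0}^je_kP_k$. We show that

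$$
\langle\mathbb E\,Y_j^{z-1}\rangle=\Gamma(z)\,h_j[\theta(z)],\qquad \operatorname{Re}z>0, \tag{A1}
$$

where $\theta_r$ is given by the first expression in Eq. (4.3).

For $z=l+1$ with integer $l\ge0$, the multinomial formula and $\mathbb E\,e_k^d=d!$ give

$$
\mathbb E\,Y_j^l=l!\sum_{d_0+\dots+d_j=l}\;\prod_kP_k^{d_k}
=l!\sum_{l\ge f_1\ge\dots\ge f_j\ge0}\;\prod_i\gamma_i^{f_i},
$$

where $f_i=d_i+\dots+d_j$. The average of the last sum is the complete symmetric polynomial of degree $j$ in $\lambda(0),\dots,\lambda(l)$. The power sums of these numbers are

$$
\sum_{f=0}^l\lambda(f)^r=\sum_{f=0}^l\langle P_r^f\rangle=\theta_r(l+1).
$$

Equation (4.2) expresses the complete symmetric polynomials in terms of power sums. This proves Eq. (A1) at the positive integers.

In each realization the $P_k$ are distinct, so the density of $Y_j$ is a linear combination of the functions $e^{-u/P_k}$. Hence $\langle\mathbb E\,Y_j^{z-1}\rangle/\Gamma(z)$ is a finite linear combination of exponentials $c^z$ with $c>0$. The same is true of $h_j[\theta(z)]$. By the Vandermonde determinant, two such combinations that agree at all positive integers are identical. This proves Eq. (A1).

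Now take $\gamma<1$ and write $\tilde q_n=\mathbb E[U/(1+U)]$, where

$$
U=\frac{\gamma_n\tilde B}{\tilde A},\qquad \tilde A=\sum_{k<n}\frac{e_kP_k}{P_{n-1}},\qquad \tilde B=\sum_{k=n}^{N-1}\frac{e_kP_k}{P_n}.
$$

The three factors of $U$ are independent. The sum $\tilde B$ is distributed as $Y_{m-1}$. Read backward, $\tilde A$ is distributed as $Y_{n-1}$ with $\gamma$ replaced by $1/\gamma$. We have

$$
\frac{1-P^{-(1-z)}}{1-P^{-1}}=1-\frac{1-P^z}{1-P},
$$

so Eq. (A1) gives, on $\operatorname{Re}z=\tfrac12$,

$$
\langle\mathbb E\,U^z\rangle=\Gamma(1+z)\Gamma(1-z)\,\lambda(z)\,h_{n-1}[1-\theta(z)]\,h_{m-1}[\theta(z+1)]. \tag{A2}
$$

On this line,

$$
\frac U{1+U}=\int_{-\infty}^\infty\frac{U^z\,d\omega}{2\cosh\pi\omega},\qquad \Gamma(1+z)\Gamma(1-z)=\frac{\pi z}{\cosh\pi\omega}.
$$

The averages and the integral can be exchanged because $\langle\mathbb E\,U^{1/2}\rangle<\infty$. Thus $\langle\tilde q_n\rangle$ is the integral in Eq. (4.4).

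For a general law, approximate $\gamma$ pointwise by variables taking finitely many values in $(0,1)$. The quantity $\tilde q_n$ is bounded and continuous in the $\gamma_i$. In Eq. (4.4), the bounds $|\lambda|\le1$ and $|\theta_r(z)|\le2|z|$ dominate the integrand by a fixed polynomial in $|z|$. Dominated convergence gives $\langle\tilde T_n\rangle=\mathcal T_{n,m}$ in general.

## APPENDIX B: COMPARISON BOUNDS

### 1. Lower bound

Put $Z=Z_N$ and $Q(s)=\prod_{k=0}^{N-1}(1+sP_k)^{-1}$. Using $1/u=\int_0^\infty e^{-su}ds$, we have

$$
g_k\equiv\mathbb E\,\frac{e_kP_k}{\sum_je_jP_j}=\int_0^\infty\frac{P_k\,Q(s)}{1+sP_k}\,ds . \tag{B1}
$$

These weights add up to one, as do the weights $P_k/Z$. Therefore

$$
vT_n=\sum_{j<n\le k}\frac{P_j-P_k}{Z}, \tag{B2}
$$

$$
v\tilde T_n=\sum_{j<n\le k}(g_j-g_k)=\sum_{j<n\le k}(P_j-P_k)\int_0^\infty\frac{Q(s)\,ds}{(1+sP_j)(1+sP_k)}. \tag{B3}
$$

Both are nonnegative. For the ordered chain the last integral tends to $1/(N+1)$ as $v\to0$, while $Z\to N$. This gives the limiting ratio $1+1/N$ quoted in Sec. IV.

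By Eq. (B1), $g_k/P_k$ increases with $k$. The differences $g_k-P_k/Z$ therefore change sign at most once, from negative to positive, and they sum to zero. Hence $\tilde q_n\ge q_n$, that is, $\tilde T_n\le T_n$. The case $n=1$ also gives

$$
g_0=\int_0^\infty\frac{Q(s)}{1+s}\,ds\le\frac1Z . \tag{B4}
$$

### 2. Upper bound

Moving the left sink outward adds a resistance $P_{-1}=1/\gamma_0>1$. With the new weights $g_k^+$,

$$
v\tilde T_n^+=m-(N+1)\sum_{k\ge n}g_k^+ .
$$

This increases with $P_{-1}$, so it suffices to treat $P_{-1}=1$. Then $Q$ is replaced by $Q/(1+s)$. Define

$$
\bar P=\frac1m\sum_{k=n}^{N-1}P_k,\qquad t=\frac{vT_n}{m}=1-\frac{N\bar P}{Z},\qquad t^+=\frac{v\tilde T_n^+}{m}.
$$

Here $\bar P\le1$, $0\le t\le1$, and $Z\ge N\bar P$. We must show that $t^+\ge Nt/(N+3)$.

First, Eqs. (B1) and (B4) give $g_k^+\le P_k/Z$. Thus

$$
t^+\ge t-\frac{1-t}{N}. \tag{B5}
$$

Second, apply Eq. (B3) to the enlarged interval. Since $1+u\le e^u$, each integrand is at least $e^{-s(Z+3)}$. By Eq. (B2), the differences $P_j-P_k$ with $j\ge0$ add up to $mtZ$. Those with $j=-1$ add up to $m(1-\bar P)$. Thus

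$$
t^+\ge\frac{tZ+1-\bar P}{Z+3}. \tag{B6}
$$

If $3Nt\ge N+3$, then $(1-t)/N\le3t/(N+3)$, and Eq. (B5) gives the claim. If $3Nt<N+3$, we use $Z\ge N\bar P$ to write

$$
\begin{aligned}
(N+3)(tZ+1-\bar P)-Nt(Z+3)&=3tZ+(N+3)(1-\bar P)-3Nt\\
&\ge(1-\bar P)(N+3-3Nt)\ge0 .
\end{aligned}
$$

Equation (B6) then gives the claim. This completes the proof of Eq. (4.8).

### 3. Ratio bound

Let $F(n,m)$ be the averaged MFPT at distances $n$ and $m$ from the sinks. By Eq. (3.2), $T_n$ is concave in $n$ at fixed $N$, and $T_0=0$. Hence

$$
F(n,m)\le\frac n{n-1}\,F(n-1,m+1). \tag{B7}
$$

We next prove that

$$
F(n,m+1)\le\Big(1+\frac3m\Big)F(n,m). \tag{B8}
$$

Put $A=Z_n/P_{n-1}\ge n$, $\sigma_i=\gamma_n\cdots\gamma_{n+i-1}$, and $B=\sum_{i=1}^m\sigma_i\le m$. The $\sigma_i$ are independent of $A$. Equation (3.2) gives

$$
vF(n,m)=\left\langle\frac{m(A-n)+n(m-B)}{A+B}\right\rangle,
$$

$$
vF(n,m+1)\le\left\langle\frac{(m+1)(A-n)+n(m-B)+n(1-\sigma_{m+1})}{A+B}\right\rangle .
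$$

For the last term we use

$$
\frac{1-\sigma_{m+1}}{A+B}\le\frac{1-\sigma_{m+1}}{A+m}+\frac1m\,\frac{m-B}{A+B}.
$$

With $\lambda_1=\lambda(1)$, we have $1-\lambda_1^{m+1}\le(1-\lambda_1^i)+(1-\lambda_1^{m+1-i})$. Summing over $1\le i\le m$ gives

$$
\langle1-\sigma_{m+1}\rangle\le\frac2m\langle m-B\rangle .
$$

Averaging first at fixed $A$, and using $B\le m$, we find

$$
\left\langle\frac{1-\sigma_{m+1}}{A+B}\right\rangle\le\frac3m\left\langle\frac{m-B}{A+B}\right\rangle .
$$

This proves Eq. (B8).

Finally, Eq. (4.5) gives $F(n-1,m)\le[1+3/(N-1)]\,\mathcal T_{n,m}$. Combining this with Eq. (B7), and with Eq. (B8) at $n-1$, yields Eq. (4.6).

## APPENDIX C: UNIFORM INITIAL CONDITION

Equation (4.9) can be written as

$$
v\sum_{n=1}^{N-1}\mathcal T_{n,N-n}=N\sum_{r=1}^{N-1}c_r,\qquad c_r=\int dK\,z\,[1-\lambda(z)^r]. \tag{C1}
$$

By Eq. (4.1), $c_r=\langle\chi(-\ln P_r)\rangle$, where

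$$
\chi(S)=\frac d{dS}\Big(\frac S2\coth\frac S2\Big)=\sum_{k\ge1}\frac{16\pi^2k^2S}{(S^2+4\pi^2k^2)^2}. \tag{C2}
$$

Since $\chi(S)/S$ decreases, $\chi$ is subadditive, and so $c_N\le c_r+c_{N-r}$. Summing over $r$ gives

$$
c_N\le\frac2{N-1}\sum_{r=1}^{N-1}c_r .
$$

We now sum Eq. (4.5) over $n$, add the nonnegative term $\mathcal T_{1,N}$, and use Eq. (C1) at size $N+1$:

$$
v\sum_{n=1}^{N-1}\langle T_n\rangle\le\frac{N+3}{N}(N+1)\sum_{r=1}^Nc_r\le\frac{(N+3)(N+1)^2}{N(N-1)}\sum_{r=1}^{N-1}c_r .
$$

This proves Eq. (4.10).

For Eq. (4.11), it remains to compare $N^{-1}\sum_{r<N}c_r$ with

$$
\mathcal C(x)=\int_0^1du\int dK\,z\,\big[1-e^{-ux\Psi(z)}\big].
$$

We have $\lambda=1-x\Psi_v/N$. On the line of integration, $|\lambda|\le\langle\sqrt{1-y}\rangle\le1-v\beta_1/2$, and hence $\operatorname{Re}\Psi\ge1/2$. We also need the expansion

$$
\chi(-\ln(1-y))=\frac12+\frac{1-y}{y}+\frac{(1-y)\ln(1-y)}{y^2}=\sum_{k\ge0}\frac{y^{k+1}}{(k+2)(k+3)} . \tag{C3}
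$$

Passing to subsequences, we may assume that $x\to x_0\in[0,\infty]$.

*Case $0<x_0<\infty$.* For $r/N\to u$ we have $\lambda^r\to e^{-ux_0\Psi}$. By dominated convergence both quantities tend to $\mathcal C(x_0)$. This limit is positive, because Eq. (C3) gives $c_r\ge[1-\lambda(1)^r]/6$.

*Case $x_0=\infty$.* Since $N^{-1}\sum_r|\lambda|^r\le2/x$ and $\operatorname{Re}\Psi\ge1/2$, both quantities tend to $1/2$. The bound on $\operatorname{Re}\Psi$ also gives Eq. (6.5).

*Case $x_0=0$.* Divide both quantities by $x$ and use $|1-\lambda^r|\le2|z|xr/N$. By dominated convergence and Eqs. (3.3) and (C3), both tend to

$$
\frac12\int dK\,z\,\Psi(z)=\frac12\sum_{k\ge0}\frac{\int y^k\mu(dy)}{(k+2)(k+3)}\ge\frac1{12}.
$$

For class (c), $\int y^k\mu(dy)=\alpha/(k+\alpha)$, which gives Eq. (6.4).

In all three cases the ratio tends to one, and Eq. (4.11) follows.
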